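\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{conjB}{Conjecture B}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{subsection}

\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\Bez}{\operatorname{Bez}}

\begin{document}

\title[The two largest roots of a finite free convolution]{The two largest roots of a finite free convolution\\ and submodular Horn inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p,q,r$ be real-rooted polynomials of degree $n$, and let $\boxplus$ denote the finite free additive convolution. Leake and Ryder proved that the largest root satisfies
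$\lambda_1(p\boxplus q\boxplus r)+\lambda_1(r)\leq\lambda_1(p\boxplus r)+\lambda_1(q\boxplus r)$,
and they conjectured that every Horn inequality has a submodular form of this kind. We prove their conjecture for the sum of the two largest roots, in every degree and with no restriction on $p,q,r$. For $n\leq 5$ this gives the conjectured majorization of root vectors, and it gives all of the conjectured inequalities if in addition $p$ or $q$ has a root of multiplicity at least $n-1$. The conjecture is not settled in general. The proof uses Dunkl operators in two variables and an explicit sum of squares.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{SS:question}
Write $\partial=d/dx$. If $p$ is a monic real polynomial of degree $n$, there is a unique polynomial $f_p$ of degree at most $n$ such that $p=f_p(\partial)x^n$, and we have $f_p(0)=1$. The \emph{finite free additive convolution} of two monic polynomials of degree $n$ is
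$$
p\boxplus q=f_p(\partial)f_q(\partial)x^n=f_p(\partial)q .
$$
This operation is commutative and associative. Let $\cH_n$ denote the set of monic polynomials of degree $n$ with only real roots. By a theorem of Walsh \cite{Walsh} (see also \cite{MSS}), if $p,q\in\cH_n$, then $p\boxplus q\in\cH_n$.

For $p\in\cH_n$, let $\lambda(p)=(\lambda_1(p)\geq\cdots\geq\lambda_n(p))$ be the vector of roots. For a subset $S$ of $[n]=\{1,\ldots,n\}$, put $\lambda_S(p)=\sum_{i\in S}\lambda_i(p)$. We write $\sigma_k(p)=\lambda_{[k]}(p)$ for the sum of the $k$ largest roots. Convolution spreads the roots of a polynomial, and one expects its effect to be smaller on a polynomial that has already been convolved with another.

\begin{question}
Do all $p,q,r\in\cH_n$ satisfy
\begin{equation}\label{E:main}
\sigma_k(p\boxplus q\boxplus r)+\sigma_k(r)\ \leq\ \sigma_k(p\boxplus r)+\sigma_k(q\boxplus r)\,?
\end{equation}
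\end{question}

\noindent
For $r=x^n$ this is the analogue of Ky Fan's inequality for a sum of two Hermitian matrices, and it follows from the theory of hyperbolic polynomials \cite[\S1.1]{LR}. For general $r$ the analogous statement about matrices is false. An example from \cite{LR}, with $k=1$, is $P=Q=\operatorname{diag}(2,0)$ and $R=\operatorname{diag}(0,2)$, where the left side is $6$ and the right side is $4$.

Nevertheless, \eqref{E:main} holds for $k=1$. When $r=x^n-n\alpha x^{n-1}$ with $\alpha>0$, this is the root bound of Marcus, Spielman and Srivastava \cite{MSS} that underlies their construction of bipartite Ramanujan graphs of all sizes. For arbitrary $r$ it is the main theorem of Leake and Ryder \cite{LR}.

\subsection{}\label{SS:results}
Call a triple $(I,J,K)$ of subsets of $[n]$ a \emph{Horn triple} if $\lambda_I(A+B)\leq\lambda_J(A)+\lambda_K(B)$ for all Hermitian $n\times n$ matrices $A$ and $B$, with eigenvalues listed in decreasing order. The following is the first of the conjectures in \cite[\S2]{LR}.

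\begin{conjA}[Leake--Ryder]
If $p,q,r\in\cH_n$ and $(I,J,K)$ is a Horn triple, then
$$
\lambda_I(p\boxplus q\boxplus r)+\lambda_I(r)\ \leq\ \lambda_J(p\boxplus r)+\lambda_K(q\boxplus r).
$$
\end{conjA}

The inequality \eqref{E:main} is the case $I=J=K=[k]$. It is an equality for $k=n$, since $\sigma_n(p)=-nf_p'(0)$ is additive under $\boxplus$. Thus, writing $\prec$ for majorization, the question above is the following part of Conjecture~A.

\begin{conjB}
If $p,q,r\in\cH_n$, then
$$
\lambda(p\boxplus q\boxplus r)+\lambda(r)\ \prec\ \lambda(p\boxplus r)+\lambda(q\boxplus r).
$$
\end{conjB}

Our main result, proved in Section~\ref{S:two}, answers the question for $k=2$.

\begin{thm}
For every $n\geq 2$ and all $p,q,r\in\cH_n$,
$$
\sigma_2(p\boxplus q\boxplus r)+\sigma_2(r)\ \leq\ \sigma_2(p\boxplus r)+\sigma_2(q\boxplus r).
$$
\end{thm}

In Section~\ref{S:Horn} we deduce that \eqref{E:main} also holds for $k=n-2$, so that Conjecture~B is true for $n\leq5$. Using the Littlewood-Richardson rule, we also show that the two conjectures are equivalent, in every degree, when $p$ or $q$ has a root of multiplicity at least $n-1$. We do not prove \eqref{E:main} for $3\leq k\leq n-3$, and so neither conjecture is settled in full.

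The method is as follows. We realize the numbers $\lambda_S(h)$, $|S|=k$, as the eigenvalues of an operator $X_h$. After suitable conjugations, the four operators attached to the polynomials in \eqref{E:main} satisfy the corresponding \emph{equality}. They are not simultaneously self-adjoint, but the inequality follows once we know that the transition matrices between their eigenbases have non-negative entries. Section~\ref{S:one} explains this principle and illustrates it with $k=1$. For $k=2$, the operators are constructed in Section~\ref{S:operators}, and the non-negativity comes from the sum of squares in Section~\ref{S:squares}.

\subsection{Earlier work}
The closest earlier result is the theorem of Leake and Ryder for $k=1$, whose proof adapts that of \cite{MSS}. Recent inequalities of other kinds for $\boxplus$ may be found in \cite{GSS} and \cite{KSY}.

Several of our tools are known in other settings. The matrix $J$ in \ref{SS:J} is the Jacobian of the roots of $q\boxplus h$ with respect to those of $h$, which is also used in \cite{GSS}. The conjugation formula in \ref{SS:k1} is the familiar linearization of the Calogero-Moser flows (see \cite{Wilson}). The operators $N_\kappa$ in \ref{SS:shift} are products of Dunkl operators \cite{Dunkl}, and $D$ is the simplest example of a shift operator (see \cite{Opdam}). We prove what we need about all of these. The only results we quote are Walsh's theorem and, in Section~\ref{S:Horn}, the Littlewood-Richardson rule and its relation to sums of Hermitian matrices.

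\section{The largest root}\label{S:one}

\subsection{}\label{SS:J}
Let $\cH_n^\circ\subseteq\cH_n$ be the set of polynomials with $n$ distinct roots. For $h\in\cH_n$ and $S\subseteq[n]$, put
$$
h_S(x)=h(x)\Big/\prod_{i\in S}\bigl(x-\lambda_i(h)\bigr),
$$
and write $h_l$ for $h_{\{l\}}$.

\begin{lemma}
Let $q\in\cH_n$ and $h\in\cH_n^\circ$, and put $b=q\boxplus h$. Then $b\in\cH_n^\circ$, and for each $l\in[n]$,
$$
f_q(\partial)h_l=\sum_{i=1}^n J_{il}\,b_i\qquad\text{with } J_{il}\geq0 .
$$
\end{lemma}

\begin{proof}
The operator $f_q(\partial)$ is an automorphism of the affine space of monic real polynomials of degree $n$. It maps $\cH_n$ into itself, and hence it maps the interior of $\cH_n$ into itself. This interior is $\cH_n^\circ$, so $b\in\cH_n^\circ$.

The polynomial $v=f_q(\partial)h_l$ is monic of degree $n-1$, and the $J_{il}$ are the residues of $v/b$. For every real $t$ we have $h-th_l=(x-\lambda_l(h)-t)h_l\in\cH_n$, and so $b-tv\in\cH_n$. Therefore $v/b$ takes no non-zero real value on the upper half-plane. By the open mapping theorem it does not vanish there either. Its imaginary part thus has constant sign, and this sign is negative because $v/b\sim1/x$ at infinity. It follows that the residues are non-negative.
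\end{proof}

\subsection{}\label{SS:principle}
Let $\mathcal F$ be the multiplicative monoid of real polynomials $f$ in one variable with $f(0)=1$. Fix $k$, and suppose that we are given the following data:
\begin{itemize}
\item a finite dimensional real vector space $W$;
\item for each $h\in\cH_n^\circ$, a basis $\{e_S^h\}$ of $W$ indexed by the $k$-element subsets of $[n]$;
\item a homomorphism $f\mapsto T_f$ from $\mathcal F$ to $GL(W)$ whose matrix entries are polynomials in the coefficients of $f$.
\end{itemize}
Define $X_h\in\operatorname{End}(W)$ by $X_he^h_S=\lambda_S(h)e^h_S$. We consider two conditions on these data.
\begin{itemize}
\item[(A)] For each $h\in\cH_n^\circ$, the operators
$$
Y_f=T_f^{-1}X_{f(\partial)h}T_f-X_h
$$
satisfy $Y_{f_pf_q}=Y_{f_p}+Y_{f_q}$ for all $p,q\in\cH_n$.
\item[(P)] For all $h\in\cH_n^\circ$ and $q\in\cH_n$, each $T_{f_q}e_S^h$ is a non-negative linear combination of the vectors $e_{S'}^{q\boxplus h}$.
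\end{itemize}
Both conditions make sense by Lemma~\ref{SS:J}.

\begin{prop}
If there are data satisfying {\rm(A)} and {\rm(P)}, then \eqref{E:main} holds for all $p,q,r\in\cH_n$.
\end{prop}

\begin{proof}
By continuity we may assume that $r\in\cH_n^\circ$. Put
$$
a=p\boxplus r,\qquad b=q\boxplus r,\qquad c=p\boxplus q\boxplus r,
$$
and let $P=T_{f_p}$ and $Q=T_{f_q}$. These two operators commute. Multiplying the identity in (A), with $h=r$, on the left by $PQ$ gives
\begin{equation}\label{E:modular}
X_c\,PQ+PQ\,X_r=Q\,X_a\,P+P\,X_b\,Q .
\end{equation}
Let $v=e^r_{[k]}$, let $\varphi\in W^*$ be the coefficient of $e^c_{[k]}$ in the basis $\{e_S^c\}$, and put $\omega=\varphi(PQv)$. By (P), we have $Pv=\sum_S m_Se^a_S$ with $m_S\geq0$, and the numbers $m'_S=\varphi(Qe^a_S)$ are non-negative. Hence $\omega=\sum_Sm_Sm'_S\geq0$ and
$$
\varphi(QX_aPv)=\sum_S\lambda_S(a)\,m_Sm'_S\leq\sigma_k(a)\,\omega .
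$$
In the same way, $\varphi(PX_bQv)\leq\sigma_k(b)\,\omega$. Applying \eqref{E:modular} to $v$ and then applying $\varphi$, we obtain
$$
\bigl(\sigma_k(c)+\sigma_k(r)\bigr)\,\omega\leq\bigl(\sigma_k(a)+\sigma_k(b)\bigr)\,\omega .
$$
This proves \eqref{E:main} when $\omega\neq0$.

To remove this restriction, multiply all roots of $p$ and $q$ by a real number $\tau$. This replaces $f_p(t)$ and $f_q(t)$ by $f_p(\tau t)$ and $f_q(\tau t)$. By Lemma~\ref{SS:J} the roots of $c$ are distinct for every $\tau$, so they are real analytic functions of $\tau\in\RR$. We will only use bases $e^h_S$ which are polynomial in the roots of $h$, and we take this to be part of the data. Then $\omega$ is real analytic in $\tau$. Since $\omega=1$ at $\tau=0$, its zeros are isolated. Thus \eqref{E:main} holds for a dense set of $\tau$, and by continuity it holds for $\tau=1$.
\end{proof}

\subsection{}\label{SS:k1}
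As an example, we recover the theorem of Leake and Ryder. Take $k=1$, let $W$ be the space of polynomials of degree at most $n-1$, and put $e^h_{\{l\}}=h_l$ and $T_f=f(\partial)$. Condition (P) is Lemma~\ref{SS:J}. If $\hat v$ denotes the coefficient of $x^{n-1}$ in $v\in W$, then $X_hv=xv-\hat v\,h$. The operator $f(\partial)$ preserves $\hat v$, and $f(\partial)\,x=x\,f(\partial)+f'(\partial)$. Therefore
$$
Y_f=-(f'/f)(\partial).
$$
Logarithmic derivatives are additive, so (A) holds. This proves \eqref{E:main} for $k=1$.

\section{Symmetric polynomials in two variables}\label{S:operators}

\subsection{}\label{SS:shift}
Let $R$ be the ring of real symmetric polynomials in $x$ and $y$. For $\kappa=0,1,2$, define operators on $R$ by
$$
E=\partial_x+\partial_y,\qquad
D=\frac1{x-y}(\partial_x-\partial_y),\qquad
N_\kappa=\partial_x\partial_y-\kappa D .
$$
We have $R=\RR[s,u]$, where $s=x+y$ and $u=(x-y)^2$. In these coordinates,
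$$
E=2\partial_s,\qquad D=4\partial_u,\qquad
N_\kappa=\partial_s^2-4u\,\partial_u^2-(4\kappa+2)\partial_u .
$$
Regard $s$ and $u$ as multiplication operators. The formulas show that $E$ commutes with $D$, $N_\kappa$ and $u$, and that
\begin{equation}\label{E:relations}
DN_\kappa=N_{\kappa+1}D,\quad uN_2-N_0u=2,\quad [E,s]=2,\quad [N_\kappa,s]=E .
\end{equation}
Here and below, $\kappa\leq1$ in any formula that involves $\kappa+1$.

The operators $E$ and $N_\kappa$ commute and lower degree. So every power series $\Phi\in\RR[[\varepsilon,\nu]]$ defines an operator
$$
\Phi_\kappa=\Phi(E,N_\kappa)
$$
on $R$, and $\Phi\mapsto\Phi_\kappa$ is a ring homomorphism. We will use two derivations of $\RR[[\varepsilon,\nu]]$, namely
$$
\dot\Phi=\frac{\partial\Phi}{\partial\nu}\qquad\text{and}\qquad
\delta\Phi=2\frac{\partial\Phi}{\partial\varepsilon}+\varepsilon\frac{\partial\Phi}{\partial\nu}.
$$

\begin{lemma}
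For every $\Phi\in\RR[[\varepsilon,\nu]]$, the following identities hold on $R$:
\begin{itemize}
\item[(a)] $D\Phi_\kappa=\Phi_{\kappa+1}D$;
\item[(b)] $\Phi_\kappa=\Phi_{\kappa+1}+\dot\Phi_{\kappa+1}D$;
\item[(c)] $u\,\Phi_2-\Phi_0\,u=2\dot\Phi_1$;
\item[(d)] $[\Phi_\kappa,s]=(\delta\Phi)_\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (d) are immediate from \eqref{E:relations}. Since $E$ commutes with all the operators in (b) and (c), it is enough to prove these for $\Phi=\nu^m$. Both are trivial for $m=0$, and we use induction on $m$. For (b), since $N_\kappa=N_{\kappa+1}+D$,
$$
N_\kappa^{m+1}=\bigl(N_{\kappa+1}^m+mN_{\kappa+1}^{m-1}D\bigr)N_\kappa
=N_{\kappa+1}^{m+1}+(m+1)N_{\kappa+1}^mD .
$$
For (c), using (a) and (b),
\begin{align*}
uN_2^{m+1}-N_0^{m+1}u
&=(uN_2-N_0u)N_2^m+N_0(uN_2^m-N_0^mu)\\
&=2N_2^m+2m(N_1+D)N_1^{m-1}\\
&=2\bigl(N_2^m+mN_2^{m-1}D\bigr)+2mN_1^m\ =\ 2(m+1)N_1^m.\qedhere
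\end{align*}
\end{proof}

\subsection{}\label{SS:F}
To $f\in\mathcal F$ we attach the polynomial $F\in\RR[\varepsilon,\nu]$ determined by
$$
F(\xi+\eta,\xi\eta)=f(\xi)f(\eta).
$$
It has constant term $1$, and the map $f\mapsto F$ is multiplicative. Clearly
\begin{equation}\label{E:F0}
F_0=f(\partial_x)f(\partial_y).
\end{equation}
For polynomials $g,h$ in one variable, let
$$
\Bez(h,g)=\frac{h(x)g(y)-h(y)g(x)}{x-y}\in R .
$$
For $w\in R$ we have $\partial_x\partial_y\bigl((x-y)w\bigr)=(x-y)N_1w$, and $\partial_x+\partial_y$ commutes with multiplication by $x-y$. Hence $(x-y)F_1w=f(\partial_x)f(\partial_y)\bigl((x-y)w\bigr)$. In particular,
\begin{equation}\label{E:F1}
F_1\Bez(h,g)=\Bez\bigl(f(\partial)h,\,f(\partial)g\bigr).
\end{equation}

\subsection{}\label{SS:data}
We now define the data of \ref{SS:principle} for $k=2$. Let $n\geq2$, and let $W\subseteq R$ be the space of symmetric polynomials of degree at most $n-2$ in each variable. Its dimension is $\binom n2$. For $h\in\cH_n^\circ$ and $|S|=2$, put
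$$
e^h_S=h_S(x)\,h_S(y).
$$
Write $\lambda_i=\lambda_i(h)$. For $i\neq j$,
\begin{equation}\label{E:eval}
e^h_S(\lambda_i,\lambda_j)=
\begin{cases}
-\,h'(\lambda_i)h'(\lambda_j)/(\lambda_i-\lambda_j)^2&\text{if $S=\{i,j\}$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
So the $e_S^h$ form a basis of $W$, and up to non-zero scalars the dual basis consists of the evaluations at pairs of distinct roots.

For $w\in W$, let $\hat w(y)$ be the coefficient of $x^{n-2}$ in $w$. We claim that
\begin{equation}\label{E:X}
X_hw=s\,w-\Bez(h,\hat w).
\end{equation}
Both terms on the right are symmetric, have degree at most $n-1$ in $x$, and have $\hat w(y)$ as their coefficient of $x^{n-1}$. So their difference lies in $W$. Its value at $(\lambda_i,\lambda_j)$, for $i\neq j$, is $(\lambda_i+\lambda_j)\,w(\lambda_i,\lambda_j)$, and this proves the claim.

Finally, $E$ preserves $W$, while $\partial_x\partial_y$ and $D$ lower the degree in each variable. We may therefore define
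$$
T_f=F_2|_W .
$$
This operator is unipotent, and $f\mapsto T_f$ is a homomorphism whose matrix entries are polynomial in the coefficients of $f$.

\begin{prop}
These data satisfy condition {\rm(A)}. More precisely, for $w\in W$,
$$
Y_f\,w=-(\delta F/F)_2\,w-(\dot F/F)_2\,D\Bez(h,\hat w).
$$
\end{prop}

\begin{proof}
We have $\widehat{Ew}=\partial\hat w$ and $\widehat{N_2w}=0$. Since $F(\varepsilon,0)=f(\varepsilon)$, it follows that $\widehat{F_2w}=f(\partial)\hat w$. By \eqref{E:X} and \eqref{E:F1},
$$
X_{f(\partial)h}F_2w=s\,F_2w-F_1\Bez(h,\hat w).
$$
By parts (d) and (b) of Lemma~\ref{SS:shift}, we have $sF_2=F_2s-(\delta F)_2$ and $F_1=F_2+\dot F_2D$. Hence
$$
X_{f(\partial)h}F_2w=F_2X_hw-(\delta F)_2\,w-\dot F_2\,D\Bez(h,\hat w).
$$
Applying $(1/F)_2$ gives the stated formula. Because $f\mapsto F$ is multiplicative, both $\delta F/F$ and $\dot F/F$ turn products into sums. This is (A).
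\end{proof}

\section{A sum of squares}\label{S:squares}

\subsection{}\label{SS:gram}
Call an element of $R$ a \emph{Gram polynomial} if it is a finite sum of products $v(x)v(y)$, with each $v$ a real polynomial. A non-negative linear combination of Gram polynomials is again one. If $\Gamma$ is a Gram polynomial, then the matrix $\bigl(\Gamma(t_i,t_j)\bigr)$ is positive semidefinite for any real numbers $t_1,\ldots,t_n$.

In this section the degree varies. For $h\in\cH_m$, let $f_h$ be defined by $h=f_h(\partial)x^m$ as in \ref{SS:question}, and let $F^h$ be the polynomial attached to $f_h$ in \ref{SS:F}. Our goal is the following result.

\begin{prop}
Let $n\geq2$, $q\in\cH_n$ and $g\in\cH_{n-2}$. Then $\dot F^q_1\bigl(g(x)g(y)\bigr)$ is a Gram polynomial.
\end{prop}

\subsection{}\label{SS:two identities}
Put $z=xy$. Direct computation gives
\begin{equation}\label{E:z}
Dz^m=-m\,z^{m-1},\qquad N_0z^m=m^2z^{m-1},\qquad N_1z^m=m(m+1)z^{m-1}.
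\end{equation}
In particular $Dz^m=-N_1z^m/(m+1)$. So Lemma~\ref{SS:shift}(b) shows that for every $\Phi$,
\begin{equation}\label{E:convert}
\Phi_0\,z^m=\Bigl(\Phi-\frac{\nu\dot\Phi}{m+1}\Bigr)_{\!1}z^m .
\end{equation}
For $h\in\cH_m$, define
$$
G^h=F^h-\frac{\nu\dot F^h}{m+1},
$$
and for $S=\{i,j\}$ put $d_S(h)=(\lambda_i(h)-\lambda_j(h))^2$. Sums over $S$ or $S'$ will run over two-element subsets.

\begin{lemma}
Let $h\in\cH_m$. Then
\begin{itemize}
\item[(a)] $G^h_1\,z^m=h(x)h(y)$;
\item[(b)] if $m\geq2$, then $\ m^2(m-1)\,\dot F^h_1\,z^{m-2}=\sum_S d_S(h)\,G_1^{h_S}z^{m-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{E:F0} we have $F^h_0z^m=h(x)h(y)$, so (a) follows from \eqref{E:convert}.

For (b), put $\alpha_i=1/(x-\lambda_i(h))$ and $\beta_i=1/(y-\lambda_i(h))$. Applying (a) to each $h_S$, we see that the right side of (b) equals
\begin{align*}
\sum_Sd_S(h)\,h_S(x)h_S(y)
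&=h(x)h(y)\sum_{i<j}(\alpha_i-\alpha_j)(\beta_i-\beta_j)\\
&=h(x)h(y)\Bigl(m\sum_i\alpha_i\beta_i-\sum_i\alpha_i\sum_j\beta_j\Bigr)\\
&=-(mD+N_0)\bigl(h(x)h(y)\bigr).
\end{align*}
The last step uses $\alpha_i-\beta_i=-(x-y)\alpha_i\beta_i$. On the other hand, by Lemma~\ref{SS:shift}(a), (b) and \eqref{E:z},
\begin{align*}
(mD+N_0)F^h_0z^m&=m^2\bigl(F_0^h-F_1^h\bigr)z^{m-1}\\
&=m^2\dot F^h_1Dz^{m-1}=-m^2(m-1)\dot F^h_1z^{m-2}.\qedhere
\end{align*}
\end{proof}

\subsection{}\label{SS:recursion}
For $g,h\in\cH_m$, define
$$
K(g,h)=G_1^g\,G_1^h\,z^m\in R .
$$

\begin{lemma}
For $g,h\in\cH_m$,
$$
K(g,h)=(g\boxplus h)(x)\,(g\boxplus h)(y)
+\frac1{m^2(m^2-1)}\sum_{S,S'}d_S(g)\,d_{S'}(h)\,K(g_S,h_{S'}),
$$
where the second term is omitted if $m\leq1$. Consequently $K(g,h)$ is a Gram polynomial.
\end{lemma}

\begin{proof}
Let $\Phi=F^gF^h$. By the product rule,
$$
G^gG^h=\Bigl(\Phi-\frac{\nu\dot\Phi}{m+1}\Bigr)+\frac{\nu^2\dot F^g\dot F^h}{(m+1)^2}.
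$$
By \eqref{E:convert} and \eqref{E:F0}, the first summand contributes $\Phi_0z^m=(g\boxplus h)(x)\,(g\boxplus h)(y)$ to $K(g,h)$.

If $m\leq1$, then $N_1^2z^m=0$ and the second summand contributes nothing. If $m\geq2$, then $N_1^2z^m=(m+1)m^2(m-1)z^{m-2}$, so the second summand contributes
$$
\frac{m^2(m-1)}{m+1}\,\dot F_1^g\,\dot F_1^h\,z^{m-2}.
$$
All operators with subscript $1$ commute. We may therefore apply Lemma~\ref{SS:two identities}(b) first to $h$ and then to $g$, and we find
$$
\dot F_1^g\,\dot F_1^h\,z^{m-2}
=\frac1{m^4(m-1)^2}\sum_{S,S'}d_S(g)\,d_{S'}(h)\,G_1^{g_S}G_1^{h_{S'}}z^{m-2}.
$$
This proves the formula. The roots of $g$ and $h$ are real, so the numbers $d_S(g)$ and $d_{S'}(h)$ are non-negative. The last assertion now follows by induction on $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{SS:gram}]
By the two parts of Lemma~\ref{SS:two identities},
$$
\dot F_1^q\bigl(g(x)g(y)\bigr)=G_1^g\,\dot F_1^q\,z^{n-2}
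=\frac1{n^2(n-1)}\sum_Sd_S(q)\,K(g,q_S).
$$
This is a Gram polynomial by Lemma~\ref{SS:recursion}.
\end{proof}

\section{The two largest roots}\label{S:two}

\subsection{}\label{SS:positive}
We return to the data of \ref{SS:data}. Let $q\in\cH_n$ and $h\in\cH_n^\circ$, put $b=q\boxplus h$, and let $J$ be the non-negative matrix of Lemma~\ref{SS:J}.

\begin{prop}
Let $l\neq m$ and $i\neq j$. The coefficient of $e^b_{\{i,j\}}$ in $T_{f_q}e^h_{\{l,m\}}$ is at least
$$
\Bigl(\sqrt{J_{il}J_{jm}}-\sqrt{J_{im}J_{jl}}\Bigr)^2 .
$$
In particular, the data of \ref{SS:data} satisfy condition {\rm(P)}.
\end{prop}

\begin{proof}
Put $F=F^q$, $g=h_{\{l,m\}}$ and $w=g(x)g(y)=e^h_{\{l,m\}}$. Let
$$
\Theta=F_2w=T_{f_q}w,\qquad \Gamma=\dot F_1w .
$$
By Proposition~\ref{SS:gram}, $\Gamma$ is a Gram polynomial. By Lemma~\ref{SS:shift}(c),
\begin{equation}\label{E:Theta}
(x-y)^2\,\Theta=F_0\bigl((x-y)^2w\bigr)+2\Gamma .
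\end{equation}

We first compute the term involving $F_0$. For any numbers $\alpha$ and $\beta$,
\begin{align*}
(x-y)^2={}&(x-\alpha)(x-\beta)+(y-\alpha)(y-\beta)\\
&-(x-\alpha)(y-\beta)-(x-\beta)(y-\alpha).
\end{align*}
Taking $\alpha=\lambda_l(h)$ and $\beta=\lambda_m(h)$ and multiplying by $w$, we get
$$
(x-y)^2w=h(x)g(y)+g(x)h(y)-h_m(x)h_l(y)-h_l(x)h_m(y).
$$
Now apply $F_0=f_q(\partial_x)f_q(\partial_y)$ and evaluate at $(\mu_i,\mu_j)$, where $\mu_i=\lambda_i(b)$. For the moment we allow $i=j$. The first two terms vanish because $f_q(\partial)h=b$. By Lemma~\ref{SS:J}, the value of $f_q(\partial)h_l$ at $\mu_i$ is $J_{il}\,b'(\mu_i)$. Thus \eqref{E:Theta} gives
\begin{equation}\label{E:entry}
-\frac{(\mu_i-\mu_j)^2\,\Theta(\mu_i,\mu_j)}{b'(\mu_i)\,b'(\mu_j)}
=J_{il}J_{jm}+J_{im}J_{jl}-2\gamma_{ij},
\end{equation}
where
$$
\gamma_{ij}=\frac{\Gamma(\mu_i,\mu_j)}{b'(\mu_i)\,b'(\mu_j)} .
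$$

The matrix $(\gamma_{ij})$ is positive semidefinite. Setting $i=j$ in \eqref{E:entry} shows that its diagonal entries are $\gamma_{ii}=J_{il}J_{im}$. Hence
$$
\gamma_{ij}\leq\sqrt{J_{il}J_{im}J_{jl}J_{jm}} .
$$
For $i\neq j$, formula \eqref{E:eval} shows that the left side of \eqref{E:entry} is the coefficient of $e^b_{\{i,j\}}$ in $\Theta$. The proposition follows.
\end{proof}

\subsection{}\label{SS:main}
We can now prove the theorem stated in the introduction.

\begin{thm}
The inequality \eqref{E:main} holds for $k=2$, for every $n\geq2$ and all $p,q,r\in\cH_n$.
\end{thm}

\begin{proof}
The bases in \ref{SS:data} are polynomial in the roots. The data satisfy (A) by Proposition~\ref{SS:data} and (P) by Proposition~\ref{SS:positive}. So Proposition~\ref{SS:principle} applies.
\end{proof}

\begin{rem}
By Proposition~\ref{SS:principle}, Conjecture~B would follow from the existence of data satisfying (A) and (P) for every $k$. Our proof of (P) compares a single off-diagonal entry of a Gram matrix with two diagonal entries, and we do not know a substitute for this step when $k\geq3$.
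\end{rem}

\section{Majorization and Horn inequalities}\label{S:Horn}

\subsection{}\label{SS:dual}
For $p\in\cH_n$, let $p^-(x)=(-1)^np(-x)$. Then $f_{p^-}(t)=f_p(-t)$, and so $(p\boxplus q)^-=p^-\boxplus q^-$. Moreover,
$$
\sigma_k(p^-)=\sigma_{n-k}(p)-\sigma_n(p).
$$
Since $\sigma_n$ is additive, the inequality \eqref{E:main} for $k$ and $p^-,q^-,r^-$ is the inequality for $n-k$ and $p,q,r$. Together with \ref{SS:k1} and Theorem~\ref{SS:main}, this gives the following.

\begin{cor}
The inequality \eqref{E:main} holds for all $p,q,r\in\cH_n$ whenever $\min\{k,n-k\}\leq2$. In particular, Conjecture~B is true for $n\leq5$.
\end{cor}

\subsection{}\label{SS:LR}
To pass from majorization to the other Horn inequalities, we use the following fact (see \cite{Fulton}). Let $a,b,e$ be partitions with at most $n$ parts, and suppose that the Littlewood-Richardson coefficient $c^{\,e}_{ab}$ is non-zero. Then there are Hermitian $n\times n$ matrices $A$ and $B$ such that $A$, $B$ and $A+B$ have spectra $a$, $b$ and $e$.

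\begin{lemma}
Let $a,b,c,d\in\RR^n$ satisfy
$$
a_1\geq d_1\geq a_2\geq\cdots\geq a_n\geq d_n,\qquad
c_1\geq b_1\geq c_2\geq\cdots\geq c_n\geq b_n,
$$
and $c+d\prec a+b$. Then there are Hermitian matrices $A$ and $B$ such that $A$, $B$ and $A+B$ have spectra $a$, $b$ and $c+d$.
\end{lemma}

\begin{proof}
The hypotheses define a rational polyhedral cone. The conclusion is preserved by positive scaling and, because the unitary group is compact, by limits. Hypotheses and conclusion are also unchanged when the same constant is added to every entry of the four vectors. So we may assume that $a,b,c,d$ are partitions.

Consider the weakly increasing word in which the letter $i$ occurs $a_i-d_i$ times. Cut it into consecutive pieces of lengths $c_1-b_1,\ldots,c_n-b_n$. The majorization hypothesis says that the total lengths agree and that the $j$-th piece contains only letters $\leq j$. Fill row $j$ of the skew shape $(c+d)/b$ with the $j$-th piece, followed by $d_j$ copies of $j$. This filling has content $a$, its rows weakly increase, and all entries of row $j$ are at most $j$.

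Suppose that a box in row $j+1$ lies directly below a box of the skew shape. Its column index exceeds $b_j\geq c_{j+1}$, so it contains $j+1$. Hence the columns strictly increase.

Read the rows from right to left, beginning at the top. An initial segment of this word that contains the letter $i+1$ includes all of row $i$. It therefore contains at least $d_i\geq a_{i+1}$ copies of $i$, and at most $a_{i+1}$ copies of $i+1$. Thus the filling is a Littlewood-Richardson tableau, and the fact quoted above applies with $e=c+d$.
\end{proof}

\begin{prop}
Let $p,q,r\in\cH_n$, and suppose that $p$ or $q$ has a root of multiplicity at least $n-1$. Then Conjecture~A holds for $p,q,r$ if and only if Conjecture~B does. In particular, Conjecture~A holds for all such $p,q,r$ when $n\leq5$.
\end{prop}

\begin{proof}
We noted in \ref{SS:results} that Conjecture~A implies Conjecture~B. For the converse, put
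$$
a=\lambda(p\boxplus r),\quad b=\lambda(q\boxplus r),\quad
c=\lambda(p\boxplus q\boxplus r),\quad d=\lambda(r),
$$
and assume that $c+d\prec a+b$. It suffices to find Hermitian matrices with spectra $a$ and $b$ whose sum has spectrum $c+d$.

Neither the assumption nor this conclusion is affected by interchanging $p$ and $q$, by translating the roots of $p$, or by passing to $p^-,q^-,r^-$. We may therefore suppose that $p=x^n-n\alpha x^{n-1}$ with $\alpha\geq0$. Then $p\boxplus h=h-\alpha h'$ for every $h\in\cH_n$.

If $\alpha>0$ and $h\in\cH_n^\circ$, the equation $h'/h=1/\alpha$ has one solution to the right of $\lambda_1(h)$ and one between each two consecutive roots of $h$. By continuity,
$$
\lambda_1(p\boxplus h)\geq\lambda_1(h)\geq\lambda_2(p\boxplus h)\geq\cdots\geq\lambda_n(p\boxplus h)\geq\lambda_n(h)
$$
for all $\alpha\geq0$ and $h\in\cH_n$. Taking $h=r$ and $h=q\boxplus r$, we see that the lemma applies. The last assertion follows from Corollary~\ref{SS:dual}.
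\end{proof}

\end{document}
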